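\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Gm{{\mathbb G}_m}
\def\Gbar{\overline{G}}
\def\R{{\mathcal R}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Good representations of affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine which affine algebraic groups, over an
arbitrary field, act properly or freely on the complement of finitely
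many invariant subspaces of some representation. Such representations
were introduced by Edidin and Graham in their proof of the equivariant
Riemann-Roch theorem \cite{EG1}. In \cite{EG2} they used them to
characterize the solvable groups among smooth connected groups, in
characteristic different from $2$. We remove all the hypotheses on the
field and on the group, and we answer the question about $\SL_n$ which
was left open there.

We first fix terminology. Let $k$ be a field of characteristic
$p\geq 0$, with algebraic closure $K$ and separable closure $k_s$. By a
{\it group} we mean an affine group scheme of finite type. Let $V$ be a
representation of a group $G$ over $k$. A nonempty open set $U\subset V$
is {\it admissible} if $V_K\smallsetminus U_K$ is a finite union of
$G_K$-invariant linear subspaces $L_i$. It is {\it rational} if the
$L_i$ can be taken to be defined over $k$. Following \cite{EG2}, we call
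$V$

(i) {\it good} (resp.\ {\it freely good}) if $G$ acts properly
(resp.\ freely) on some admissible $U$;

(ii) {\it set-theoretically good} (resp.\ {\it set-theoretically freely
good}) if $G$ acts with finite (resp.\ trivial) stabilizers on some
admissible $U$.

\noindent Stabilizers are always scheme-theoretic. We add the word
{\it rationally} when $U$ can be chosen rational.

Theorem 1.1 of \cite{EG2} states that for $p\neq 2$ a smooth connected
group has a good representation exactly when it is solvable, and that
it then has a freely good one provided $k$ is perfect. For $p=2$,
solvability is deduced there only for groups with a Levi decomposition
\cite[Corollary 4.1]{EG2}. We know of no later improvement. Our first
result holds over every field.

\begin{theorem}\label{A}
Let $G$ be a smooth connected group over any field $k$. The following
are equivalent.

$(a)$ $G$ is solvable.

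$(b)$ $G$ has a good representation.

$(c)$ $G$ has a freely good representation, with the $L_i$ defined over
$k_s$.

\noindent The following are also equivalent.

$(a')$ $G$ is solvable and has a split maximal torus.

$(b')$ $G$ has a rationally good representation.

$(c')$ $G$ has a rationally freely good representation.
\end{theorem}

The second half shows that in the theorem of \cite{EG2} one must allow
the $L_i$ to be defined over an extension of $k$ (see Example
\ref{e.circle}).

For groups which are disconnected or nonreduced, solvability is no
longer the right condition. Put $\Gbar=(G_K)_{\rm red}$, let $T$ be a
maximal torus of $\Gbar$, and let
$$
W(G)=N_{\Gbar}(T)/Z_{\Gbar}(T).
$$
Note that all components of $\Gbar$ contribute to this Weyl group. Say
that a representation $M$ of $G_K$ {\it detects} a subgroup $D$ if
$M\neq 0$ and $M^D=0$, and consider the condition

\medskip
(D) For every prime $\ell$, including $\ell=p$, every subgroup of $G_K$
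isomorphic to $\mu_\ell$ is detected by some representation.
\medskip

\noindent We write (D$_k$) for the same condition with the
representations required to be defined over $k$. Our main theorem is
the following.

\begin{theorem}\label{B}
Let $G$ be any affine group scheme of finite type over any field $k$.

$(1)$ $G$ has a good representation if and only if $W(G)=1$.

$(2)$ $G$ has a freely good representation if and only if $W(G)=1$ and
{\rm (D)} holds.

$(3)$ $G$ has a rationally good representation if and only if there is
a homomorphism $G\to\Gm^m$ over $k$ whose restriction to $T$ has finite
kernel. It has a rationally freely good representation if and only if,
in addition, {\rm (D$_k$)} holds.
\end{theorem}

Condition (D) holds for every connected solvable group, reduced or not
(Proposition \ref{p.solvable}). For a smooth group with $W(G)=1$ it can
be read off from the irreducible representations of one finite group
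(Proposition \ref{p.finite}). For finite groups it remains a criterion
and not a list; Example \ref{e.wreath} indicates why.

In characteristic $0$, a connected group with a set-theoretically good
representation is solvable \cite[Theorem 1.2]{EG2}. Edidin and Graham
observed that this fails for $\SL_2$ when $p>0$, and asked about $\SL_n$
for $n\geq 3$ \cite[Example 6.1]{EG2}. We find all the exceptions. Let
$Q=\Gbar^0/\R_u(\Gbar^0)$ be the reductive quotient of the identity
component of $\Gbar$.

\begin{theorem}\label{C}
Let $G$ be a group over a field of characteristic $p>0$.

$(1)$ $G$ has a set-theoretically good representation if and only if
each simple factor of $Q$ is of type $A_1$, or of type $B_2$ with $p=2$.
In that case the admissible set can be chosen rational.

$(2)$ Let $G$ be smooth and connected. If $p=2$, then $G$ has a
set-theoretically freely good representation if and only if the
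condition in $(1)$ holds. If $p$ is odd, it has one if and only if the
derived group of $Q$ is isomorphic to $(\SL_2)^n$ for some $n\geq 0$.
\end{theorem}

Thus for $n\geq 3$ the group $\SL_n$ has no set-theoretically good
representation in any characteristic, whereas $\Symp_4$ has one in
characteristic $2$.

The obstruction to properness is Theorem \ref{t.det}, on the
determinants of the quotients $V_K/L_i$. It replaces the study of the
normalizer of a torus of $\SL_2$ in \cite{EG2}, and avoids the lifting
of a Weyl group element which required $p\neq 2$ there. The main tool
for constructing free actions is Lemma \ref{l.unipotent}: in positive
characteristic, removing a single hyperplane from a suitable
representation eliminates all unipotent stabilizers.

\section{Preliminaries}

{\bf Groups and representations.} Representations are finite
dimensional and subgroups are closed subgroup schemes. We use the
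structure theory of smooth groups as in \cite{Borel}. In particular,
the unipotent radical of a smooth group over $K$ acts trivially on every
irreducible representation, and every maximal torus of $Q$ is the
isomorphic image of a maximal torus of $\Gbar$. If $G$ is smooth, we
take $T$ to be defined over $k$ \cite[18.2]{Borel}.

Taking invariants under a diagonalizable group $D$ is exact. So if $M$
detects $D$, then so does every nonzero subquotient of $M$. A
nontrivial central diagonalizable subgroup is always detected, namely by
one of its nontrivial weight spaces in a faithful representation. We
say that $M$ detects a cocharacter if it detects its image.

Suppose $p>0$. The Frobenius twist $M^{[r]}$ of a representation $M$ is
obtained by raising matrix coefficients to the power $p^r$; this
multiplies the weights by $p^r$. Now choose $r$ so that $f^{p^r}=0$ for
every nilpotent $f\in K[G]$, and let $G'$ be the image of the Frobenius
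morphism $G\to G^{(p^r)}$. Its coordinate ring is the $k$-span of the
$p^r$-th powers in $k[G]$. The map $G\to G'$ is finite, and
$G'_K=\Gbar^{(p^r)}$. Thus $G'$ is smooth, and $G'_K$ is the base change
of $\Gbar$ by an automorphism of $K$. We call $G'$ a {\it smooth
Frobenius image} of $G$.

\medskip

{\bf Free and proper actions.} An action of $G$ on $X$ is {\it proper}
(resp.\ {\it free}) if $G\times X\to X\times X$ is proper (resp.\ a
closed embedding). Both properties can be checked over $K$. Since a
proper monomorphism is a closed embedding, an action is free if and only
if it is proper and all $K$-points have trivial stabilizer. Properness
and finiteness of stabilizers are preserved when we restrict an action
along a finite homomorphism $H\to G$. A smooth group acts properly as
soon as its identity component does, as one sees by treating the
finitely many components of $G_K$ separately.

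\begin{lemma}\label{l.pullback}
Let $f\colon X\to Y$ be an equivariant morphism of separated
$G$-schemes of finite type. If $G$ acts on $Y$ properly, or with finite
stabilizers, or with trivial stabilizers, then the same holds on $X$.
\end{lemma}

\begin{proof}
The stabilizer of $x$ is contained in that of $f(x)$. If the action on
$Y$ is proper, then by base change the scheme
$\{(g,x,x') : gf(x)=f(x')\}$ is proper over $X\times X$. It contains
$G\times X$ as the closed subscheme $gx=x'$.
\end{proof}

{\bf Admissible sets.} A product of admissible sets is admissible in the
direct sum of the representations, and is rational if the factors are.
By Lemma \ref{l.pullback}, the sum of a good and a set-theoretically
freely good representation is therefore freely good, and likewise for
the rational notions.

The next lemma is implicit in \cite[Example 6.2]{EG2}.

\begin{lemma}\label{l.detect}
Let $U\subset V$ be admissible, and let $D\subset G_K$ be a
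diagonalizable subgroup which fixes no point of $U(K)$. Then some
$V_K/L_i$ detects $D$.
\end{lemma}

\begin{proof}
The linear space $V_K^D$ lies in $\bigcup L_i$, hence in one $L_i$.
By exactness, $(V_K/L_i)^D=0$.
\end{proof}

We change fields by restriction of scalars.

\begin{lemma}\label{l.descent}
Let $E$ be $k_s$ or $K$, and let $M$ be a representation of $G_E$.

$(1)$ There are a representation $M'$ of $G$ and an equivariant
surjection $q\colon M'_E\to M$, such that $M'_E$ has a filtration whose
quotients are conjugates of $M$ under $\Aut(E/k)$.

$(2)$ Let $U\subset M$ be admissible, with subspaces defined over $E$.
Then there is an admissible $U'\subset M'$, with subspaces defined over
$E$, such that $q(U'_E)\subset U$.
\end{lemma}

\begin{proof}
(1) Write $M=M_1\otimes_{k'}E$, where $k'\subset E$ is finite over $k$
and $M_1$ is a representation of $G_{k'}$. Let $M'$ be $M_1$ regarded
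as a $k$-vector space. It is a $k[G]$-comodule because
$M_1\otimes_{k'}k'[G]=M_1\otimes_k k[G]$, and
$$
M'_E=M_1\otimes_{k'}(k'\otimes_kE).
$$
Multiplication $k'\otimes_kE\to E$ gives $q$. As $E/k$ is normal, the
simple modules of the Artinian ring $k'\otimes_kE$ are copies of $E$ on
which $k'$ acts through elements of $\Aut(E/k)$. A composition series of
this ring gives the filtration.

(2) The subspaces $q^{-1}(L_i)$ have finitely many conjugates under
$\Aut(E/k)$, all of them proper and $G_E$-invariant. The complement of
their union is open and stable under $\Aut(E/k)$, so it is the base
change of an open set $U'\subset M'$.
\end{proof}

By Lemmas \ref{l.pullback} and \ref{l.descent}, $G$ has a representation
of one of the four kinds in (i) and (ii) if and only if $G_K$ does.

\section{Existence of good representations}

In this section we construct proper actions and actions with trivial
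stabilizers separately. All the admissible sets we construct directly
are rational.

\subsection{Proper actions}
Suppose that $G$ is smooth and $B=G_K^0$ is solvable, so that
$B=T\ltimes\R_u(B)$. Embed $B$ in $\GL_n$ so that $B$ is upper
triangular and $T$ is diagonal. The diagonal part $d(b)$ of $b\in B$ is
its projection to $T$. Let $N$ be the variety of unipotent upper
triangular matrices, with $B$ acting by
$$
b*u=b\,u\,d(b)^{-1}.
$$
As in \cite[Proposition 6.1]{EG2}, we use regular functions on $G$ to
pass from a subgroup to $G$.

\begin{lemma}\label{l.affine}
There are a representation $V$ of $G$ and a nonzero invariant linear
form $e$ on $V$, both defined over $k$, and a $B$-equivariant morphism
$\{e\neq 0\}_K\to N$.
\end{lemma}

\begin{proof}
Write $G_K=\coprod Bg_j$ and define $\psi\colon G_K\to N$ by
$\psi(bg_j)=b\,d(b)^{-1}$. Then $\psi(bg)=b\,\psi(g)\,d(b)^{-1}$ for
$b\in B$ and $g\in G_K$. Choose a finite dimensional subspace
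$P\subset k[G]$, stable under left translation, such that $P_K$ contains
the matrix entries of $\psi$. In particular $1\in P$. Let $V=P^*$ and
$e(\phi)=\phi(1)$.

For $\phi\in V_K$, let $\phi(\psi)$ be the matrix obtained by applying
$\phi$ to the entries of $\psi$. It is upper triangular, with all
diagonal entries equal to $e(\phi)$. The action on $V$ is given by
$(g\phi)(f)=\phi(x\mapsto f(gx))$, so
$(b\phi)(\psi)=b\,\phi(\psi)\,d(b)^{-1}$. The required morphism is
$\phi\mapsto\phi(\psi)/e(\phi)$.
\end{proof}

\begin{prop}\label{p.proper}
Let $G$ be a group with a homomorphism $\delta\colon G\to\Gm^m$ whose
restriction to $T$ has finite kernel. Then $\Gbar^0$ is solvable and $G$
has a rationally good representation.
\end{prop}

\begin{proof}
The derived group of $\Gbar^0$ lies in $\ker\delta$, so it contains no
nontrivial torus and is unipotent. Hence $\Gbar^0$ is solvable. If
$p>0$, then $\delta^{p^r}$ factors through a smooth Frobenius image
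$G'$, and has finite kernel on a maximal torus of $G'_K$. Since
$G\to G'$ is finite, we may assume that $G$ is smooth.

Let $G$ act on $k^m$ through $\delta$, and take $V$ and $e$ from Lemma
\ref{l.affine}. The set $U=\Gm^m\times\{e\neq 0\}$ in $k^m\oplus V$ is
admissible and rational, and $U_K$ maps $B$-equivariantly to
$\Gm^m\times N$. It suffices to show that $B$ acts properly on the
latter.

We use the valuative criterion. Let $A$ be a discrete valuation ring
containing $K$, with fraction field $F$. Suppose that $b\in B(F)$
carries an $A$-point $(z,u)$ to an $A$-point $(z',u')$. Then
$\delta(d(b))=\delta(b)=z'z^{-1}$ is an $A$-point. Because $\delta|_T$
is finite, $d(b)\in T(A)$. Therefore $b=u'\,d(b)\,u^{-1}$ lies in
$\GL_n(A)\cap B(F)=B(A)$.
\end{proof}

\subsection{Trivial stabilizers}
The next lemma extends to all groups the role played by the coefficient
of $x^{p-1}y^{p-1}$ in \cite[Example 6.1]{EG2}. The use of endomorphisms
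of the Steinberg module in invariant theory goes back to Haboush
\cite{H}.

\begin{lemma}\label{l.unipotent}
Suppose that $p>0$ or that $\Gbar^0$ is solvable. There is a rational
admissible set $U_0$, the complement of one hyperplane, such that the
stabilizer $S$ of each point of $U_0(K)$ has the following properties.

$(1)$ $S(K)$ contains no unipotent element other than $1$.

$(2)$ If $p>0$, then $\Lie S$ contains no $x\neq 0$ with $x^{[p]}=0$.
\end{lemma}

\begin{proof}
If $p=0$, take $U_0=\{e\neq0\}$ as in Lemma \ref{l.affine}. A unipotent
element lies in $B$ and acts on $N$ by left translation, so (1) holds.

Let $p>0$, and embed $G$ in $\GL_n$ with $n\geq 2$. Let $\St$ be the
irreducible representation of $\GL_n$ of highest weight
$(p-1)(n-1,\ldots,1,0)$. It is defined over $\F_p$, and restricts to the
Steinberg module of $\SL_n$. This module is projective over the
restricted enveloping algebra of $\mathfrak{sl}_n$ \cite[II.10.2]{J},
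and over the group algebra of $\SL_n(\F_p)$ \cite[Chapter 9]{Hu}. Put
$$
U_0=\{A\in\End(\St) : \tr A\neq 0\},
$$
with $G$ acting by conjugation.

Let $S$ be the stabilizer of any $A\in\End(\St_K)$, and suppose that (1)
or (2) fails. If (1) fails, $S(K)$ contains an element $g$ of order $p$.
By its Jordan form, $g$ is conjugate in $\GL_n(K)$ to an element of
$\SL_n(\F_p)$. Let $\tau$ be the operator $g-1$ on $\St_K$. If (2) fails
for $x$, then $x$ is nilpotent, so it lies in $\mathfrak{sl}_n$. Let
$\tau$ be the operator by which $x$ acts.

In both cases $A$ commutes with $\tau$. Projective modules remain
projective on restriction to a subgroup or a restricted subalgebra, so
$\St_K$ is free over $K[\tau]/(\tau^p)$. The powers of $\tau$ therefore
identify the $p$ quotients $\tau^j\St_K/\tau^{j+1}\St_K$, $0\leq j<p$,
compatibly with $A$. Hence
$$
\tr A=p\cdot\tr(A\mid\St_K/\tau\St_K)=0,
$$
and $A\notin U_0(K)$.
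\end{proof}

\begin{prop}\label{p.free}
Suppose that $p>0$ or that $\Gbar^0$ is solvable. Then $G$ acts with
trivial stabilizers on some admissible (resp.\ rational admissible) set
if and only if {\rm (D)} (resp.\ {\rm (D$_k$)}) holds.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{l.detect}. It is enough to prove
sufficiency in the rational case, since we may then apply the result to
$G_K$ and use Lemma \ref{l.descent}. So assume (D$_k$), and let $S$ be
the stabilizer of a point of $U_0(K)$.

Let $g\in S(K)$, $g\neq 1$. The unipotent part of $g$ lies in $S(K)$, so
$g$ is semisimple. The closed subgroup which it generates is
diagonalizable and nontrivial, so it contains some $\mu_\ell$. If a
representation $M$ of $G$ detects this $\mu_\ell$, then $g-1$ is
invertible on $M_K$.

Let $p>0$ and $x\in\Lie S$, $x\neq0$. The span of
$x,x^{[p]},x^{[p^2]},\ldots$ is an abelian restricted subalgebra of
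$\Lie S$, on which the $p$-th power map is semilinear and injective. As
$K$ is algebraically closed, it contains $y\neq 0$ with $y^{[p]}=y$.
Then $Ky$ is the Lie algebra of a subgroup $\mu_p\subset G_K$, whose
invariants in a representation are the vectors killed by $y$. A vector
killed by $x$ is killed by $y$. So if $M$ detects this $\mu_p$, then $x$
is invertible on $M_K$.

Let $\Sigma\subset G(K)$ and $\Sigma'\subset\Lie G_K$ be the sets of all
such $g$ and $x$, as $S$ varies. For fixed $M$, the invertibility of
$g-1$ or of $x$ on $M_K$ is a Zariski open condition. Any subset of a
Noetherian space is quasi-compact. Hence there are finitely many nonzero
representations $M_1,\ldots,M_s$ of $G$ such that no element of $\Sigma$
fixes, and no element of $\Sigma'$ kills, a nonzero vector in every
$(M_j)_K$. Consider the rational admissible set
$$
U=U_0\times\prod_j(M_j\smallsetminus 0).
$$
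The stabilizer of a point of $U(K)$ has only one $K$-point. It is
reduced, automatically if $p=0$, and because its Lie algebra vanishes if
$p>0$. So it is trivial.
\end{proof}

\section{Characterization of groups with good representations}

In this section we prove the converse of Proposition \ref{p.proper} and
deduce Theorems \ref{A} and \ref{B}. The degeneration in the following
proof is of the kind used in \cite[Example 0.4]{GIT} and
\cite[Theorem 4.1]{EG2}.

\begin{theorem}\label{t.det}
Suppose that $G$ acts properly on an admissible set $U\subset V$ with
subspaces $L_1,\ldots,L_m$. Let $\delta\colon G_K\to\Gm^m$ be given by
the characters $\det(V_K/L_i)$. Then $\delta|_T$ has finite kernel.
\end{theorem}

\begin{proof}
We may assume $k=K$. Suppose that $\lambda\colon\Gm\to T$ is a
nontrivial cocharacter with $\delta\circ\lambda=1$. As $\lambda$ is
finite, $\Gm$ acts properly on $U$. Write $V=V_-\oplus V_0\oplus V_+$
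according to the signs of the weights of $\lambda$.

The weights of $\lambda$ on the nonzero space $V/L_i$ have sum $0$. So
one of them is $\leq 0$ and one is $\geq 0$. Thus no $L_i$ contains
$V_-\oplus V_0$ or $V_0\oplus V_+$, and both of these spaces meet $U$.
For a general $v=v_-+v_0+v_+$ in $V$ we therefore have $v_-+v_0\in U$
and $v_0+v_+\in U$. Put
$$
x(t)=v_-+v_0+\lambda(t)v_+,\qquad y(t)=\lambda(t)^{-1}v_-+v_0+v_+.
$$
These are polynomials in $t$, with $x(0)=v_-+v_0$ and $y(0)=v_0+v_+$.
So $x$ and $y$ are points of $U$ with values in $A=K[t]_{(t)}$. Over
$K(t)$ we have $x=\lambda(t)y$. By the valuative criterion, the point
$(t,y)$ of $\Gm\times U$ must extend to $A$. This is impossible, since
$t$ is not a unit of $A$.
\end{proof}

\textbf{Remark.} In particular $m\geq\dim T$. When $k=K$ and $T\neq 1$,
every group with a good representation attains this bound. Indeed, in
Proposition \ref{p.proper} we may take $m=\dim T$. We may then omit the
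first coordinate of $k^m$ and twist $V$ by the first component of
$\delta$, so that $e$ takes the place of that coordinate.

\subsection{Proof of Theorem \ref{B}}
If the $L_i$ are defined over $k$, then so is the homomorphism $\delta$
of Theorem \ref{t.det}. The first assertion of (3) thus follows from
that theorem and Proposition \ref{p.proper}. When it applies, $\Gbar^0$
is solvable, so the second assertion follows from Proposition
\ref{p.free} by taking a direct sum.

To prove (1) and (2) we may assume $k=K$, by Lemma \ref{l.descent}. In
view of (3), we must show that $W(G)=1$ if and only if the restrictions
of the characters of $G$ form a subgroup of finite index in the
character group $X(T)$. The group $W(G)$ acts faithfully on $X(T)$ and
fixes these restrictions, which proves one direction.

Conversely, suppose $W(G)=1$. The Weyl group of $Q$ equals that of
$\Gbar^0$ \cite[11.20]{Borel}, so it is trivial and $Q$ is a torus.
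Hence any $\chi\in X(T)$ extends to a character of $\Gbar^0$. Induce
this character to $\Gbar$. By conjugacy of maximal tori, every component
of $\Gbar$ contains an element which normalizes $T$, and therefore
centralizes it. So $T$ acts on the induced representation by the scalar
$\chi$. Its determinant is a character of $\Gbar$ restricting to a
positive multiple of $\chi$.

If $G$ is reduced we are done. Otherwise $p>0$; lift this character to
a unit $f\in K[G]$. If $\Delta$ is the comultiplication, then
$\Delta f-f\otimes f$ is nilpotent, so $f^{p^r}$ is a character of $G$
for large $r$. It again restricts to a positive multiple of $\chi$.
\qed

\subsection{Proof of Theorem \ref{A}}
Clearly $(c)$ implies $(b)$ and $(c')$ implies $(b')$. Theorem
\ref{t.det} and Proposition \ref{p.proper}, applied to $G_K$, show that
$(b)$ implies $(a)$. If $(b')$ holds, then moreover the characters of
$T$ defined over $k$ have finite index in $X(T)$. So the Galois group
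acts trivially on $X(T)$, and $(a')$ holds.

Assume $(a')$, and take $T$ to be split. Restriction identifies the
characters of $G_K$ with $X(T)$, so each character $\chi$ of $G_K$ is
fixed by $\Aut(K/k)$. (It need not be defined over $k$ if $k$ is
imperfect.) By Lemma \ref{l.descent}(1) there is a nonzero
representation $M_\chi$ of $G$ whose composition factors over $K$ are
all equal to $\chi$. As $\chi$ runs through a basis of $X(T)$, the
characters $\det M_\chi$ give a homomorphism as in Theorem \ref{B}(3).
A subgroup $\mu_\ell\subset G_K$ is not contained in $\R_u(G_K)$, so
some $\chi$ is nontrivial on it, and then $M_\chi$ detects it. Thus
(D$_k$) holds, and Theorem \ref{B}(3) gives $(c')$.

Finally, if $G$ is solvable then $G_{k_s}$ satisfies $(a')$, and hence
$(c')$. Lemma \ref{l.descent}(2) with $E=k_s$ now gives $(c)$. \qed

\section{Proof of Theorem \ref{C}}

Throughout this section $p>0$. We begin with two lemmas on groups of
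small rank over $K$. The first could be deduced from Premet's theorem on
the weights of restricted irreducible modules \cite{P}, but a direct
proof is short.

\begin{lemma}\label{l.zero}
Let $H=\SL_3$, or let $H=\Symp_4$ and $p\neq 2$. Let $\alpha,\beta$ be
the simple roots, with $\beta$ long. Then no representation of $H$
detects the coroot $\beta^\vee$.
\end{lemma}

\begin{proof}
We must show that every irreducible module $M$ has a weight orthogonal
to $\beta^\vee$. This property is preserved by tensor products and
Frobenius twists. By Steinberg's tensor product theorem
\cite[II.3.17]{J}, we may therefore assume that the highest weight
$\omega$ is restricted, that is,
$a=\langle\omega,\alpha^\vee\rangle$ and
$b=\langle\omega,\beta^\vee\rangle$ lie in $[0,p-1]$. We use the
following fact.

\medskip
$(*)$ Let $\gamma$ be a root and $\nu$ a weight of $M$. Suppose that
$\nu+\gamma$ is not a weight and that
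$n=\langle\nu,\gamma^\vee\rangle$ lies in $[0,p-1]$. Then $\nu-j\gamma$
is a weight for $0\leq j\leq n$.
\medskip

\noindent Indeed, if $v\neq 0$ has weight $\nu$, then
$X_\gamma^jX_{-\gamma}^jv=j!\,n(n-1)\cdots(n-j+1)\,v\neq 0$. So it
suffices to find a weight $\nu$ such that $\nu+\beta$ is not a weight
and $\langle\nu,\beta^\vee\rangle$ is an even integer in $[0,p-1]$. Note
that $\langle\alpha,\beta^\vee\rangle=-1$. If $b$ is even, take
$\nu=\omega$. Assume that $b$ is odd.

Suppose $a\geq1$. If $p$ is odd, take $\nu=\omega-\alpha$. It is a
weight by $(*)$, $\nu+\beta$ is not, and
$\langle\nu,\beta^\vee\rangle=b+1\leq p-1$. If $p=2$, then $H=\SL_3$ and
$a=b=1$. Thus $M$ is the adjoint representation, which is irreducible
for $p\neq3$ and has the weight $0$.

Suppose $a=0$. If $H=\SL_3$, then $\omega$ is orthogonal to
$\alpha^\vee$, which is conjugate to $\beta^\vee$ under the Weyl group,
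and we are done. Let $H=\Symp_4$. By $(*)$, $\omega-\beta$ is a weight.
Since $\omega-\beta+\alpha$ is not a weight and
$\langle\omega-\beta,\alpha^\vee\rangle=2<p$, $(*)$ shows that
$\nu=\omega-\beta-\alpha$ is a weight. Now
$\nu+\beta=s_\alpha(\omega+\alpha)$ is not a weight, and
$\langle\nu,\beta^\vee\rangle=b-1$.
\end{proof}

\begin{lemma}\label{l.small}
Let $H$ be an adjoint simple group of type $A_1$, or of type $B_2$ with
$p=2$. Then every nontrivial cocharacter of $H$ is detected. If $p=2$,
every nontrivial subgroup $D$ of a maximal torus is detected.
\end{lemma}

\begin{proof}
Let $E$ be the standard representation of the simply connected cover,
$\SL_2$ or $\Symp_4$. A representation of the cover descends to $H$ if
its weights lie in the root lattice. In type $A_1$ with $p$ odd, use
$E\otimes E^{[1]}$, whose weights $\pm1\pm p$ are even and nonzero. In
type $A_1$ with $p=2$, use $E^{[1]}$, each of whose weights generates
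the root lattice.

In type $B_2$ with $p=2$, the weights of $E^{[1]}$ are the long roots
$\pm2\epsilon_i$. The symplectic form gives an invariant linear form $c$
on $\Lambda^2E$ and an invariant vector $w\in\Lambda^2E$, with
$c(w)=2=0$. The weights of $E'=\ker c/Kw$ are the short roots
$\pm\epsilon_1\pm\epsilon_2$. If neither $E^{[1]}$ nor $E'$ detects $D$,
then a long root and a short root are both trivial on $D$. Any two such
roots form a basis of the root lattice, so $D=1$.
\end{proof}

\subsection{Finite stabilizers}
Suppose that $Q$ has a simple factor not allowed in Theorem \ref{C}(1).
Then there is a finite homomorphism $H\to Q$ with $H$ as in Lemma
\ref{l.zero}. For type $B_2$ this is the simply connected cover. In type
$G_2$ the long roots give a subgroup of type $A_2$, and every other
Dynkin diagram of rank at least $2$ contains $A_2$. Lift the image of
$\beta^\vee$ to a cocharacter $\lambda$ of $\Gbar^0$. If $G$ had a
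set-theoretically good representation, then by Lemma \ref{l.detect} some
representation of $\Gbar^0$ would detect $\lambda$. So would an
irreducible one, which factors through $Q$. This contradicts Lemma
\ref{l.zero}.

Conversely, suppose that all simple factors of $Q$ are of the allowed
types. Passing to a smooth Frobenius image, we may assume that $G$ is
smooth and $T$ is defined over $k$.

\medskip

{\em Step 1.} Each nontrivial cocharacter $\lambda$ of $T$ is detected
by a representation of $G_K^0$. This is clear if $\lambda$ is central in
$Q$. Otherwise it has nontrivial image in a simple factor of the adjoint
group of $Q$, and Lemma \ref{l.small} applies.

\medskip

{\em Step 2.} Each such $\lambda$ is detected by a representation of
$G$ defined over $k$. Let $\Gamma\subset\Aut X(T)$ be generated by
$W(G)$ and the image of $\Aut(K/k)$. It is finite, since the latter
image is finite and normalizes $W(G)$. Let $\lambda_1,\ldots,\lambda_s$
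be the $\Gamma$-orbit of $\lambda$, and let $M_j$ be a representation of
$G^0_K$ detecting $\lambda_j$. Choose $r$ with
$p^r>|\langle\nu,\lambda_i\rangle|$ for all $i$ and all weights $\nu$ of
all the $M_j$, and put
$$
M=M_1^{[r]}\otimes M_2^{[2r]}\otimes\cdots\otimes M_s^{[sr]}.
$$
A weight of $\lambda_i$ on $M$ has the form $\sum_jn_jp^{jr}$ with
$|n_j|<p^r$ and $n_i\neq0$. Such a sum is nonzero, as one sees from its
first nonzero term. So $M$ detects every $\lambda_i$. Induce $M$ to
$G_K$ and apply Lemma \ref{l.descent}(1). We obtain a nonzero
representation of $G$ whose weights are $\Gamma$-conjugates of weights
of $M$. It detects $\lambda$.

\medskip

{\em Step 3.} The cocharacters not detected by a given nonzero
representation are the lattice points in a finite union of linear
subspaces of $X(T)^*\otimes{\mathbb Q}$. Such unions are closed under
intersection and satisfy the descending chain condition. Hence there
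are nonzero representations $V_1,\ldots,V_t$ of $G$ such that every
nontrivial cocharacter of $T$, and so of $G_K$, is detected by one of
them. Consider the rational admissible set
$U_0\times\prod(V_j\smallsetminus0)$, with $U_0$ as in Lemma
\ref{l.unipotent}. The stabilizer of a $K$-point contains no nontrivial
torus and no nontrivial unipotent element, so it is finite. This proves
Theorem \ref{C}(1).

\subsection{Trivial stabilizers}
Let $G$ be smooth and connected. By Proposition \ref{p.free} we must
decide when (D) holds. By part (1) we may assume that the simple factors
of $Q$ are of the allowed types.

Every subgroup $\mu\cong\mu_\ell$ of a smooth connected group over $K$
lies in a maximal torus. For $\ell\neq p$ this is \cite[11.10]{Borel}.
For $\ell=p$, the semisimple element spanning $\Lie\mu$ is tangent to a
torus \cite[11.8]{Borel}, which then contains $\mu$ because $\mu$ has
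height one. So every $\mu_\ell\subset Q$ lifts to $G_K$, while every
$\mu_\ell\subset G_K$ embeds in $Q$. As $G_K$ and $Q$ have the same
irreducible representations, (D) holds for $G_K$ if and only if it holds
for $Q$. Let $\mu\cong\mu_\ell$ be a subgroup of $Q$.

Suppose $p=2$. Either $\mu$ is central, or it has nontrivial image in a
simple factor of the adjoint group. In both cases it is detected, using
Lemma \ref{l.small} in the second. So (D) holds.

Suppose $p$ is odd. The derived group of $Q$ is $(\SL_2)^n/Z$ with
$Z\subset\{\pm1\}^n$. Assume first that $Z=1$. If $\mu$ does not lie in
the derived group, a character of $Q$ detects it. Otherwise $\mu$ has
nontrivial image in some factor $\SL_2$, and the standard representation
of that factor detects it. This representation extends to $Q$: extend
its highest weight to a maximal torus of $Q$, and take the corresponding
irreducible representation. So (D) holds.

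If $Z$ contains $z\neq1$, we argue as in \cite[Example 6.2]{EG2}.
Embedding $\SL_2$ diagonally in the factors where $z$ equals $-1$ gives
a subgroup $\PGL_2\subset Q$. It contains a Klein four-group whose three
involutions are conjugate. In a representation detecting one of them,
all three would act as $-1$. This is absurd, since their product is $1$.
So (D) fails. \qed

\section{Examples and complements}

\begin{example}\label{e.circle}
Let $G=\SO_2$ over ${\mathbb R}$. The standard representation is freely
good, with $U=\{x^2+y^2\neq0\}$ the complement of two conjugate lines.
By Theorem \ref{A}, $G$ has no rationally good representation. The
descent argument in \cite[Section 3]{EG2}, which asserts that the
subspaces are defined over $k$, therefore needs correction. Applied to
$G_{\mathbb C}=\GL_1$, it produces the set ${\mathbb C}^2\smallsetminus0$
with weights $\pm1$, on which the action is not proper. One must take
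the intersection of the conjugate open sets, as in Lemma
\ref{l.descent}, in place of their union.
\end{example}

\begin{example}
The normalizer of a maximal torus of $\SL_2$ is solvable but has
nontrivial Weyl group, so we recover \cite[Theorem 4.1]{EG2}. Every
finite group scheme has a good representation, but need not have a
freely good one. For $p\neq2$ the alternating group on four letters
fails (D), by the argument with involutions above. The first Frobenius
kernel of $\SL_3$ also fails (D): its irreducible representations extend
to $\SL_3$ \cite[II.3.15]{J}, so by Lemma \ref{l.zero} none detects
$\beta^\vee(\mu_p)$. On the other hand, by Theorem \ref{C}(2) the first
Frobenius kernel of $\SL_2$ has a freely good representation, although
it is connected and, for $p$ odd, not solvable.
\end{example}

\begin{example}
By Theorem \ref{C}(2), $\GL_2$ has a set-theoretically freely good
representation whenever $p>0$. This case should be excluded from the
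last sentence of \cite[Example 6.2]{EG2}. In characteristic $2$ the
groups $\SL_2$, $\PGL_2$, $\Symp_4$ and $\SO_5$ have such
representations as well.
\end{example}

The remaining results make condition (D) more explicit.

\begin{prop}\label{p.solvable}
Every connected solvable group, smooth or not, has a freely good
representation.
\end{prop}

\begin{proof}
We may assume $k=K$. Since $\Gbar$ is connected and solvable, $W(G)=1$.
Let $\mu\cong\mu_\ell$ be a subgroup of $G$. The terms $G^{(i)}$ of the
derived series are normal in $G$ \cite[Chapter 6]{M}. Choose $i$ maximal
with $\mu\subset G^{(i)}$. Then $\mu$ embeds in the commutative normal
subgroup $C=G^{(i)}/G^{(i+1)}$ of $H=G/G^{(i+1)}$. It lies in the
largest subgroup of multiplicative type of $C$, which is characteristic
in $C$ \cite[Chapter 16]{M} and hence normal in $H$. A normal subgroup
of multiplicative type of a connected group is central
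\cite[Chapter 12]{M}. So $\mu$ is central in $H$, and is detected. Now
apply Theorem \ref{B}(2).
\end{proof}

Next let $G$ be smooth with $W(G)=1$, and put $H=G_K/\R_u(G_K^0)$. The
proof of Theorem \ref{B} shows that $H^0\cong T$ is central in $H$. If
$H$ has $n$ components, then $h\mapsto h^n$ is a homomorphism
$H(K)\to T(K)$, namely the transfer to the central subgroup $T(K)$. Its
kernel $\Phi$ is finite, and $H(K)=T(K)\Phi$ because $T(K)$ is
divisible.

\begin{prop}\label{p.finite}
Such a group $G$ has a freely good representation if and only if each
element of $\Phi$ of prime order $\ell\neq p$ acts without the
eigenvalue $1$ in some irreducible representation of $\Phi$ over $K$.
\end{prop}

\begin{proof}
Assume (D), and let $h\in\Phi$ have prime order $\ell\neq p$. Lift $h$
to a semisimple element $g\in G(K)$. Then $g^\ell$ is both semisimple
and unipotent, so $g^\ell=1$. An irreducible representation of $G_K$
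detecting $\langle g\rangle$ factors through $H$, and any irreducible
$\Phi$-submodule of it has the required property.

Conversely, a subgroup $\mu\cong\mu_\ell$ of $G_K$ embeds in $H$. If it
lies in $T$, it is central in $H$ and so is detected. Otherwise it
embeds in $H/T$. Then $\ell\neq p$ and $\ell$ divides $n$, so
$\mu\subset\Phi$. Let $M$ be an irreducible representation of $\Phi$
detecting $\mu$. The central subgroup $T\cap\Phi$ acts on $M$ by a
character, which extends to $T$. So $M$ extends to
$H=(T\times\Phi)/(T\cap\Phi)$, and (D) holds.
\end{proof}

\begin{example}\label{e.wreath}
Let $k={\mathbb C}$ and $G=\F_\ell^n\rtimes{\mathbb Z}/n$, where
${\mathbb Z}/n$ acts by cyclic shifts. Elements outside $\F_\ell^n$ are
detected by characters. By Clifford theory, a nonzero $v\in\F_\ell^n$ is
detected if and only if some linear form is nonzero on every shift of
$v$. Hence $G$ has a freely good representation if and only if
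$\F_\ell^n$ is not covered by the cyclic shifts of any hyperplane.
Deciding for which $n$ this holds is a combinatorial problem in its own
right, studied in \cite{CER} and \cite{AGJ}. For the link between such
coverings and the eigenvalue $1$, and for what is known about that
eigenvalue in representations of finite and algebraic groups, see the
survey \cite{Z}.
\end{example}

\begin{thebibliography}{Borel}

\bibitem[AGJ]{AGJ} J. Aaronson, C. Groenland, T. Johnston,
{\it Cyclically covering subspaces in $\F_2^n$}, arXiv:1903.10613.

\bibitem[Borel]{Borel} A. Borel, {\it Linear Algebraic Groups}, 2nd
edition, G.T.M. {\bf 126}, Springer-Verlag (1991).

\bibitem[CER]{CER} P. Cameron, D. Ellis, W. Raynaud, {\it Smallest
cyclically covering subspaces of $\F_q^n$, and lower bounds in Isbell's
conjecture}, arXiv:1810.03485.

\bibitem[EG1]{EG1} D. Edidin, W. Graham, {\it Riemann-Roch for
equivariant Chow groups}, Duke Math. J. {\bf 102} (2000), 567--594.

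\bibitem[EG2]{EG2} D. Edidin, W. Graham, {\it Good representations and
solvable groups}, Michigan Math. J. {\bf 48} (2000). Our references are
to the version arXiv:math/0005102.

\bibitem[GIT]{GIT} D. Mumford, J. Fogarty, F. Kirwan, {\it Geometric
Invariant Theory}, 3rd edition, Springer-Verlag (1994).

\bibitem[Ha]{H} W. Haboush, {\it Reductive groups are geometrically
reductive}, Ann. of Math. {\bf 102} (1975), 67--83.

\bibitem[Hu]{Hu} J. E. Humphreys, {\it Modular Representations of Finite
Groups of Lie Type}, Cambridge University Press (2006).

\bibitem[J]{J} J. C. Jantzen, {\it Representations of Algebraic Groups},
2nd edition, American Mathematical Society (2003).

\bibitem[M]{M} J. S. Milne, {\it Algebraic Groups}, Cambridge University
Press (2017).

\bibitem[P]{P} A. Premet, {\it Weights of infinitesimally irreducible
representations of Chevalley groups over a field of prime
characteristic}, Math. USSR-Sb. {\bf 61} (1988), 167--183.

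\bibitem[Z]{Z} A. Zalesski, {\it Fixed point free actions of group
elements in linear groups and finite group representations},
arXiv:2509.24018.

\end{thebibliography}
\end{document}
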